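\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\PP}{\mathfrak{P}}

\title{Non-trivial solutions and the genus of a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ruzsa asked whether, for an invariant equation of genus $m$, the largest
subset of $[1,N]$ with only trivial solutions has $N^{1/m-o(1)}$
elements. We prove this for a family of equations defined by a
divisibility condition. The family contains non-symmetric equations of
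every genus, a positive proportion of the symmetric equations of every
length, and more than $65\%$ of the symmetric equations in six variables.
For every invariant equation in $s\geq 3$ variables we construct such a set
with $N^{1/(s-2)-o(1)}$ elements. Finally, for every equation of genus at
least three, a set with no solution in distinct integers has
$O(N^{1/2-\varepsilon})$ elements.
\end{abstract}

\section*{Introduction}
An equation
\begin{equation}\label{general}
c_1x_1+\dotsb+c_sx_s=0
\end{equation}
with non-zero integer coefficients is \emph{invariant} if $\sum c_i=0$.
We write $\norm{c}_1=\sum\abs{c_i}$. Following Ruzsa \cite{ruzsa}, call a
solution \emph{trivial} if, for each value, the coefficients of the
variables taking that value add up to zero. Let $r(N)$ be the largest size of
a subset of $[1,N]$ in which every solution is trivial, and let
$R(N)\geq r(N)$ be the largest size of a subset in which no solution consists
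of $s$ distinct numbers. The \emph{genus} of \eqref{general} is the largest
$m$ such that the coefficients can be partitioned into $m$ non-empty blocks
of sum zero. Ruzsa proved that
\begin{equation}\label{genusbound}
r(N)=O(N^{1/m}),
\end{equation}
and asked whether $r(N)=N^{1/m-o(1)}$ for every invariant equation. This is
the central question of the subject.

The answer is known for few equations. Behrend's construction \cite{behrend}
settles the equations in which all coefficients but one have the same sign.
The symmetric equation
\begin{equation}\label{symmetric}
a_1x_1+\dotsb+a_kx_k=a_1y_1+\dotsb+a_ky_k
\end{equation}
has genus $k$. For it the answer is positive if all $a_i$ are equal
\cite{bosechowla}, if $k=2$ \cite{ruzsa}, and for special coefficients such
as $1,b,\dotsc,b^{k-1}$ \cite{kosciuszko}. Ko\'sciuszko \cite{kosciuszko}
also obtained exponents close to $1/k$ for most equations with large
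coefficients. Our first theorem gives the exact exponent under a
divisibility condition.

\begin{theorem}\label{thmgenus}
Let $m,l\geq 1$, let $a_1,\dotsc,a_{m-1}$ be non-zero integers, and let
$b_1,\dotsc,b_l$ be positive integers. Suppose that
\begin{equation}\label{gcdcondition}
\gcd(a_{i+1},\dotsc,a_{m-1},b_1,\dotsc,b_l)\nmid a_i
\qquad\text{for }1\leq i<m.
\end{equation}
Then the equation
\begin{equation}\label{family}
\sum_{i=1}^{m-1}a_i(x_i-y_i)+\sum_{j=1}^{l}b_j(z_j-z_0)=0
\end{equation}
has genus $m$, and $r(N)=N^{1/m-o(1)}$.
\end{theorem}

\begin{corollary}\label{corsymmetric}
For equation \eqref{symmetric} we have $r(N)=N^{1/k-o(1)}$ whenever
$\gcd(a_{i+1},\dotsc,a_k)\nmid a_i$ for all $i<k$. In particular, if $k=3$
and $a_1,a_2,a_3$ are distinct positive integers with
$\gcd(a_1,a_2,a_3)=1$ that are not pairwise coprime, then
$r(N)=N^{1/3-o(1)}$.
\end{corollary}

The condition holds if $a_i$ is an odd multiple of $2^{i-1}$ for each $i$. So
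for every $k$ it holds for a positive proportion of all coefficient vectors.
To our knowledge the exact exponent was previously known, for $k\geq 3$, only
for a set of vectors of density zero. For $k=3$ the corollary applies, after
the common factor is removed, to a set of triples of density
\begin{equation*}
1-\zeta(3)\prod_p\bigl(1-3p^{-2}+2p^{-3}\bigr)=0.655\ldots
\end{equation*}

The divisibility condition excludes repeated coefficients. The next theorem
allows repetitions, and it determines the order of magnitude of $r(N)$.

\begin{theorem}\label{thmpowers}
Let $q\geq k$ be a prime power. If each $\abs{a_i}$ is one of
$1,q,q^2,\dotsc$, then $r(N)=\Theta(N^{1/k})$ for equation
\eqref{symmetric}.
\end{theorem}

For a general equation in $s$ variables the greedy algorithm gives
$r(N)=\Omega(N^{1/(s-1)})$ \cite{ruzsa}. Hametner and Solymosi
\cite{hametner} recently increased this exponent by a small amount, depending
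on the coefficients, for equations with a unique finest partition into
zero-sum blocks. They reached the exponent $1/(s-2)$ when in addition $s$ is
even and $(-1)^{s/2}\prod c_i$ is not a square. We reach it without any of
these assumptions.

\begin{theorem}\label{thmall}
For every invariant equation in $s\geq 3$ variables
\begin{equation*}
r(N)\geq N^{1/(s-2)}e^{-O(\sqrt{\log N})}.
\end{equation*}
\end{theorem}

For $s=3$ and $s=4$ these exponents are due to Behrend and Ruzsa
respectively.

Our last result concerns $R(N)$. Answering another question of Ruzsa, Bukh
\cite{bukh} proved that $R(N)=O(N^{1/2-\varepsilon})$ for \eqref{symmetric}
with $k\geq 3$, where $\varepsilon>0$ depends on the equation. Gir\~ao,
Hurley, Illingworth and Michel \cite{abundance} proved that
$R(N)=O(N^{1/2})$ for all equations of genus at least two. We show that the
power saving needs only genus three, and no symmetry.

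\begin{theorem}\label{thmdistinct}
There is an absolute constant $C$ such that for every invariant equation of
genus at least three
\begin{equation*}
R(N)=O\bigl(N^{\frac12-\frac{1}{C\log\norm{c}_1}}\bigr).
\end{equation*}
\end{theorem}

The hypothesis on the genus cannot be replaced by one on the number of
variables. Indeed, theorem~\ref{thmgenus} with $m=2$ gives arbitrarily long
equations of genus two with $R(N)=N^{1/2-o(1)}$. The logarithm cannot be
improved either, in view of Ruzsa's example recalled in \cite{bukh}.

The idea behind theorem~\ref{thmgenus} can be seen on the equation
\begin{equation*}
x-y+2(z_1+z_2-2z_0)=0.
\end{equation*}
Take a Behrend set $B\subset[1,M]$, and label its elements in any way by
distinct vectors of $\F_2^n$, where $2^n\approx\abs{B}$. Consider the graph of
this labelling in $\F_2^n\times\Z$. In the first coordinate the $z$'s
disappear from the equation, so $x=y$. The second coordinate then gives
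$z_0=z_1=z_2$. We have about $M$ points in a space of size about $M^2$, which
is the right proportion. A direct embedding of $\F_2^n$ into the integers
would lose a constant factor in each of the $n$ coordinates, and so a power
of $M$. We therefore use long words in the alphabet $B$, and treat the labels
of successive letters as successive binary digits of a vector in $\Z^n$.
Trivial solutions produce no carries, so the argument can be repeated letter
by letter. The loss is then incurred once per word, and becomes negligible.
Hametner and Solymosi \cite{hametner} use digits in this way to transfer
solution-free sets from $(\Z/p\Z)^n$ to the integers; see also
\cite{kosciuszko}. The new point is to work in two unrelated additive
structures at once, so that different variables are determined in different
characteristics.

\section*{Proof}
We begin with the results that are quoted from the literature and with a
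standard embedding. The three constructions come next, and the upper bound
comes last. Implied constants may depend on the equation. We write
$\lambda\cdot A=\{\lambda a:a\in A\}$, and $E(A)$ for the number of solutions
to $a-b=a'-b'$ in $A$.

\begin{lemma}[Behrend's construction \cite{behrend}; see \cite{ruzsa}]
\label{lembehrend}
For any positive integers $b_1,\dotsc,b_l$ there is a subset of $[1,N]$ of
size $N^{1-o(1)}$ in which $\sum b_j(z_j-z_0)=0$ implies
$z_0=z_1=\dotsb=z_l$.
\end{lemma}

\begin{lemma}[Balog--Szemer\'edi--Gowers theorem \cite{taovu}, section~2.5]
\label{lembsg}
There is an absolute constant $C_0$ with the following property. If $K\geq 2$
and a finite set $A\subset\Z$ satisfies $E(A)\geq\abs{A}^3/K$, then some
$A'\subset A$ satisfies $\abs{A'}\geq K^{-C_0}\abs{A}$ and
$\abs{A'+A'}\leq K^{C_0}\abs{A'}$.
\end{lemma}

\begin{lemma}[Bukh \cite{dilates}]\label{lemdilates}
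There is an absolute constant $C_1$ with the following property. If
$A\subset\Z$ is finite, $\abs{A+A}\leq K\abs{A}$, and $\alpha,\beta,\gamma$
are non-zero integers of absolute value at most $H$, where $H\geq 2$, then
\begin{equation*}
\abs{\alpha\cdot A+\beta\cdot A+\gamma\cdot A}\leq K^{C_1\log H}\abs{A}.
\end{equation*}
\end{lemma}

We shall also need the Chebotarev density theorem. The next lemma lets us
build our sets in boxes rather than in intervals.

\begin{lemma}\label{lemembed}
Let \eqref{general} be invariant, let $M_1,\dotsc,M_n$ be positive integers,
and let $S$ be the set of integer points of $\prod_j[0,M_j)$. There is an
injection $\psi$ from $S$ to the integers in
$[1,\norm{c}_1^nM_1\dotsm M_n]$ such that $\sum c_i\psi(u_i)=0$ implies
$\sum c_iu_i=0$.
\end{lemma}
\begin{proof}
Put $W_j=\prod_{h<j}(\norm{c}_1M_h)$ and $\psi(u)=1+\sum_j u^{(j)}W_j$, where
$u^{(j)}$ is the $j$-th coordinate of $u$. Suppose that $\sum c_i\psi(u_i)=0$,
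and let $v=\sum c_iu_i$. Then $\sum_j v^{(j)}W_j=0$. If $v^{(j)}$ were the
first non-zero coordinate of $v$, it would be divisible by $\norm{c}_1M_j$.
This is impossible, because $\abs{v^{(j)}}<\norm{c}_1M_j$.
\end{proof}

The variables of \eqref{family} are divided into the $m$ blocks
$\{x_i,y_i\}$ and $\{z_0,\dotsc,z_l\}$. Call an assignment of values
\emph{blockwise constant} if it is constant on each block. Such an assignment
is a trivial solution. Call a set \emph{rigid} for \eqref{family} if every
solution in the set is blockwise constant.

\begin{proof}[Proof of theorem~\ref{thmgenus}]
We show by induction on $m$ that $[1,N]$ contains a rigid set of size at
least $N^{1/m-o(1)}$. This suffices. Indeed, the blocks show that the genus is
at least $m$, and \eqref{genusbound} then shows both that the genus equals $m$
and that $r(N)=N^{1/m-o(1)}$.

The case $m=1$ is lemma~\ref{lembehrend}. Let $m\geq 2$, and write
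\eqref{family} as
\begin{equation}\label{peeled}
a_1(x_1-y_1)+L(w)=0,
\end{equation}
where $w$ is the list of the remaining variables. By \eqref{gcdcondition}
there is a prime $p$ that divides every coefficient of $L$ to a higher power
than it divides $a_1$. After dividing the equation by a power of $p$, we may
assume that $p\nmid a_1$ and that $p$ divides all coefficients of $L$.

Let $M=\lfloor\exp\sqrt{\log N}\rfloor$. The induction hypothesis applies to
the equation $L=0$. By translating the set that it provides, and discarding
elements if necessary, we get a set $B\subset[0,M)$ that is rigid for $L=0$
and has $\abs{B}=M^{1/(m-1)+o(1)}$. Let $n=\lceil\log_p\abs{B}\rceil$, and
fix an injection $\phi\colon B\to\{0,\dotsc,p-1\}^n$. Let $t$ be a positive
integer, to be chosen below. To a word $\xi=(\xi_0,\dotsc,\xi_{t-1})\in B^t$
assign the point
\begin{equation*}
u(\xi)=\Bigl(\sum_{j=0}^{t-1}p^j\phi(\xi_j),\ \xi_0,\dotsc,\xi_{t-1}\Bigr)
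\in[0,p^t)^n\times[0,M)^t.
\end{equation*}
These $\abs{B}^t$ points are distinct. We claim that they form a rigid set.

Consider a solution to \eqref{peeled} in these points. Let $\xi$ and $\eta$ be
the words that correspond to $x_1$ and $y_1$, and let $\omega_j$ be the list
of the $j$-th letters of the other words. Applying $\phi$ to lists entry by
entry, we have
\begin{align}
&\sum_{j=0}^{t-1}p^j\Bigl(a_1\bigl(\phi(\xi_j)-\phi(\eta_j)\bigr)
+L\bigl(\phi(\omega_j)\bigr)\Bigr)=0,\label{labels}\\
&a_1(\xi_j-\eta_j)+L(\omega_j)=0\qquad\text{for }0\leq j<t.\label{letters}
\end{align}
Suppose that the solution is not blockwise constant, and let $j$ be the least
index for which $(\xi_j,\eta_j,\omega_j)$ is not blockwise constant. The terms
of \eqref{labels} with smaller indices vanish. Divide \eqref{labels} by $p^j$
and reduce modulo $p$. Since $p$ divides the coefficients of $L$ but not
$a_1$, we obtain $\phi(\xi_j)\equiv\phi(\eta_j)\pmod p$, and hence
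$\xi_j=\eta_j$. Now \eqref{letters} gives $L(\omega_j)=0$. As $B$ is rigid,
$\omega_j$ is blockwise constant. This contradicts the choice of $j$, and
proves the claim.

Let $c$ be the coefficient vector of \eqref{peeled}, and take the largest $t$
with
\begin{equation*}
\norm{c}_1^{n+t}(p^nM)^t\leq N.
\end{equation*}
By lemma~\ref{lemembed} there is a rigid subset of $[1,N]$ of size
$\abs{B}^t$. Both $n$ and $t$ are $O(\sqrt{\log N})$, and
$\abs{B}\leq p^n<p\abs{B}$. Therefore
\begin{equation*}
\log N=t\bigl(\log\abs{B}+\log M\bigr)+O\bigl(\sqrt{\log N}\bigr)
=\bigl(m+o(1)\bigr)t\log\abs{B},
\end{equation*}
which completes the induction.
\end{proof}

\begin{proof}[Proof of corollary~\ref{corsymmetric}]
Exchanging $x_i$ with $y_i$ changes the sign of $a_i$, so we may assume that
$a_k>0$. The first assertion is then the case $m=k$, $l=1$ of the theorem. For
the second, order the coefficients so that $\gcd(a_2,a_3)>1$ and $a_2<a_3$.
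Then $\gcd(a_2,a_3)\nmid a_1$ and $a_3\nmid a_2$.
\end{proof}

The next construction is a variant of that of Bose and Chowla
\cite{bosechowla}, arranged so that multiplication by $q$ acts as the
Frobenius map. Multipliers of Sidon sets were used for equations in four
variables in \cite{lazebnik,cilleruelo}.

\begin{proof}[Proof of theorem~\ref{thmpowers}]
By \eqref{genusbound} only the lower bound needs proof. We may assume that
each $a_i$ is one of $1,q,\dotsc,q^e$. Let $Q=q^n$ be the largest power of $q$
with $(\norm{c}_1Q)^k\leq N$, where $\norm{c}_1=2\sum a_i$. Then
$Q=\Omega(N^{1/k})$.

For large $N$ at least $Q/2$ elements of $\F_Q$ lie in orbits of length $n$
under $x\mapsto x^q$. In each such orbit fix an element $x$, and select the
elements $x^{q^{(e+1)j}}$ with $0\leq j<\lfloor n/(e+1)\rfloor$. The set $X$
of selected elements is disjoint from $\F_q$, has size $\Omega(Q)$, and
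satisfies
\begin{equation}\label{separated}
x^{q^j}\notin X\qquad\text{for }x\in X,\ 1\leq j\leq e.
\end{equation}

Fix distinct $\theta_1,\dotsc,\theta_k\in\F_q$ and a generator $g$ of
$\F_Q^*$. Assign to $x\in X$ the vector of discrete logarithms
\begin{equation*}
\bigl(\log_g(x-\theta_1),\dotsc,\log_g(x-\theta_k)\bigr)\in[0,Q)^k.
\end{equation*}
This assignment is injective. Suppose that the vectors assigned to
$x_1,\dotsc,x_k$ and $y_1,\dotsc,y_k$ satisfy \eqref{symmetric}. Since
$(x-\theta_j)^{a_i}=x^{a_i}-\theta_j$, the polynomials
\begin{equation*}
\prod_{i=1}^k(x_i^{a_i}-T)\qquad\text{and}\qquad\prod_{i=1}^k(y_i^{a_i}-T)
\end{equation*}
agree at $\theta_1,\dotsc,\theta_k$. Their difference has degree less than
$k$, so they are equal. Hence there is a permutation $\sigma$ with
$x_i^{a_i}=y_{\sigma(i)}^{a_{\sigma(i)}}$ for all $i$. By \eqref{separated}
this forces $a_i=a_{\sigma(i)}$, and then $x_i=y_{\sigma(i)}$. Thus the
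solution is trivial, and lemma~\ref{lemembed} gives $r(N)\geq\abs{X}$.
\end{proof}

For theorem~\ref{thmall} we use the moment curve in $\F_p^{s-2}$, as in
\cite{hametner} and, for $s=4$, in \cite{ruzsa}. The curve may contain
non-trivial solutions. We show that they have boundedly many shapes, and that
all these shapes can be avoided at a small cost.

\begin{lemma}\label{lemshapes}
Let \eqref{general} be invariant, with $s\geq 3$. There is $P\in\Z[T]$ with
$P(0)P(1)\neq 0$ such that the following holds for all large primes $p$. If
$t_1,\dotsc,t_s\in\F_p$ are distinct and
\begin{equation}\label{moments}
\sum_{i=1}^s c_it_i^j=0\qquad\text{for }0\leq j\leq s-2,
\end{equation}
then $(t_3-t_1)/(t_2-t_1)$ is a root of $P$ in $\F_p$.
\end{lemma}
\begin{proof}
The system \eqref{moments} is preserved by affine substitutions, so we may
put $t_1=0$ and $t_2=1$. Consider the equations with $1\leq j\leq s-2$ over
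$\CC$, in the $s-2$ unknowns $t_3,\dotsc,t_s$. Let
$\Delta=\prod_{i<i'}(t_i-t_{i'})$, and let $V$ be the set of solutions with
$\Delta\neq 0$. The Jacobian matrix $(jc_it_i^{j-1})$ is a Vandermonde matrix
with rescaled rows and columns, so it is invertible at every point of $V$.
Thus $V$ is a locally closed algebraic set all of whose points are isolated,
and so it is finite. As $V$ is defined over $\Q$, the values of $t_3$ on $V$
form a finite set of algebraic numbers that is closed under conjugation and
contains neither $0$ nor $1$. Let $P\in\Z[T]$ have exactly these roots, with
$P=1$ if $V$ is empty.

The polynomial $P(t_3)\Delta$ vanishes at every complex solution. By the
Nullstellensatz there are positive integers $D$ and $h$ such that
$D(P(t_3)\Delta)^h$ lies in the ideal of $\Z[t_3,\dotsc,t_s]$ generated by the
equations. The lemma follows for $p\nmid D$.
\end{proof}

The roots of $P$ need not be rational, or even real. We choose $p$ so that
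the non-real roots do not appear in $\F_p$, and we avoid the real ones by
running Behrend's argument in a number field.

\begin{lemma}\label{lemavoid}
Let $P\in\Z[T]$ satisfy $P(0)P(1)\neq 0$. For every large $Y$ there are a
prime $p\in[Y/2,Y]$ and a set $X\subset\F_p$ with
$\abs{X}\geq pe^{-O_P(\sqrt{\log p})}$ such that $(z-x)/(y-x)$ is not a root
of $P$ for any $x,y,z\in X$ with $x\neq y$.
\end{lemma}
\begin{proof}
Let $F\subset\CC$ be the splitting field of $P$, and let $D$ be the leading
coefficient of $P$. Let $\OO$ be the ring of integers of $F\cap\R$, and let
$d$ be the degree of that field. By the Chebotarev density theorem, a set of
primes $p$ of positive natural density have an unramified prime $\PP$ of $F$
above them whose Frobenius element is complex conjugation. Take such a prime
$p\in[Y/2,Y]$. Every $x\in\OO$ satisfies $x^p\equiv x\pmod\PP$, so reduction
modulo $\PP$ is a ring homomorphism $\pi\colon\OO\to\F_p$.

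For large $p$ every root of $P$ in $\F_p$ is the reduction of a complex root
$\tau$, and this root satisfies $\bar\tau\equiv\tau^p\equiv\tau\pmod\PP$. If
$\tau$ is not real, the non-zero algebraic integer $D(\tau-\bar\tau)$ has only
finitely many prime divisors. So for large $Y$ every root of $P$ in $\F_p$ is
the reduction of a real root.

Fix an integral basis of $\OO$, and let $\norm{x}$ be the largest absolute
value of a coordinate of $x\in\OO$. For a real root $\tau$ put
\begin{equation*}
\ell_\tau(x,y,z)=D(z-x)-D\tau(y-x).
\end{equation*}
The coefficients of this form lie in $\OO$. Choose $\Lambda\geq 1$ such that
$\norm{\ell_\tau(x,y,z)}\leq\Lambda\max(\norm{x},\norm{y},\norm{z})$ for all
real roots $\tau$ and all $x,y,z\in\OO$. The field norm of a non-zero
$x\in\ker\pi$ is a non-zero multiple of $p$. Hence such an $x$ satisfies
$\norm{x}\geq\kappa p^{1/d}$, where $0<\kappa\leq 1$ depends only on $P$ and
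the basis. Set
\begin{equation*}
n=\bigl\lceil\sqrt{\log p}\,\bigr\rceil,\qquad
b=\bigl\lfloor(\kappa p^{1/d})^{1/n}\bigr\rfloor,\qquad
H=\lfloor(b-1)/\Lambda\rfloor.
\end{equation*}
If $v_0,\dotsc,v_{n-1}\in\OO$ satisfy $\norm{v_j}\leq b-1$, then
\begin{equation}\label{nocarry}
\pi\Bigl(\sum_j b^jv_j\Bigr)=0\quad\text{implies}\quad
v_0=\dotsb=v_{n-1}=0.
\end{equation}
Indeed, $\norm{\sum b^jv_j}<b^n\leq\kappa p^{1/d}$, so the sum is zero. The
first non-zero $v_j$ would then have all its coordinates divisible by $b$.

Consider the $H^{dn}$ vectors $\mathbf{x}=(x_0,\dotsc,x_{n-1})\in\OO^n$ in
which every $x_j$ has all its coordinates in $[0,H)$. On these vectors
$\sum x_j^2\in\OO$ takes $O((nH^2)^d)$ values. Let $S$ be a largest level set
of this function, and let
\begin{equation*}
X=\Bigl\{\pi\Bigl(\sum_j b^jx_j\Bigr):\mathbf{x}\in S\Bigr\}.
\end{equation*}
By \eqref{nocarry} we have $\abs{X}=\abs{S}$. Since $H=\Theta(p^{1/(dn)})$, it
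follows that $\abs{X}\geq pe^{-O(\sqrt{\log p})}$.

Suppose that $x,y,z\in X$, that $x\neq y$, and that $(z-x)/(y-x)$ is the
reduction of a real root $\tau$. Let $\mathbf{x},\mathbf{y},\mathbf{z}\in S$
be the corresponding vectors. Applying \eqref{nocarry} with
$v_j=\ell_\tau(x_j,y_j,z_j)$ gives
$\mathbf{z}-\mathbf{x}=\tau(\mathbf{y}-\mathbf{x})$. Since $\OO\subset\R$ and
$\tau\neq 0,1$, these are three distinct collinear points on a sphere in
$\R^n$, which is impossible.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmall}]
Take $P$ from lemma~\ref{lemshapes}, and apply lemma~\ref{lemavoid} with
$Y=N^{1/(s-2)}/\norm{c}_1$ to obtain $p$ and $X$. Assign to $t\in X$ the point
of $[0,p)^{s-2}$ that is congruent to $(t,t^2,\dotsc,t^{s-2})$. A solution to
\eqref{general} in these points gives $t_1,\dotsc,t_s\in X$ that satisfy
\eqref{moments}. By the two lemmas the $t_i$ are not all distinct. Let
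$u_1,\dotsc,u_h$ be their values, where $h\leq s-1$, and let $e_\nu$ be the
sum of the $c_i$ with $t_i=u_\nu$. Then $\sum_\nu e_\nu u_\nu^j=0$ for
$0\leq j<h$. This is a Vandermonde system, so $p$ divides each $e_\nu$. For
large $N$ we have $p>\norm{c}_1$, and so each $e_\nu$ is zero. Thus the
solution is trivial, and lemma~\ref{lemembed} gives $r(N)\geq\abs{X}$.
\end{proof}

It remains to prove the upper bound. Let $x,y,z$ be independent uniformly
random elements of a finite non-empty set $A\subset\Z$. For non-zero integers
$\alpha,\beta,\gamma$ put
\begin{equation*}
\rho(A;\alpha,\beta,\gamma)=\sum_{\sigma\in\Z}\ \max_{a\in A}
\Pr[x=a,\ \alpha x+\beta y+\gamma z=\sigma].
\end{equation*}
This is the best probability with which $x$ can be guessed from the weighted
sum. Let $\rho(A)$ be its maximum over all non-zero $\alpha,\beta,\gamma$ of
absolute value at most $\norm{c}_1$. Clearly $\rho(A)\geq 1/\abs{A}$. The next
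lemma builds a solution out of a chain of solutions to symmetric equations;
compare the treatment of genus two in \cite{abundance}.

\begin{lemma}\label{lemwalk}
If \eqref{general} has genus $m\geq 3$ and $\rho(A)<s^{-2}$, then $A$ contains
a solution in distinct integers.
\end{lemma}
\begin{proof}
Partition the coefficients into $m$ zero-sum blocks, and let
$c_{j,0},\dotsc,c_{j,n_j}$ be the $j$-th block. For $1\leq t\leq n_j$ the
partial sum $\alpha_{j,t}=c_{j,0}+\dotsb+c_{j,t-1}$ is non-zero, since
otherwise the genus would exceed $m$. In terms of these sums the equation
reads
\begin{equation}\label{telescoped}
\sum_{j=1}^m\sum_{t=1}^{n_j}\alpha_{j,t}(x_{j,t-1}-x_{j,t})=0.
\end{equation}
Let $T=\max n_j$, and put $\alpha_{j,t}=\alpha_{j,n_j}$ for $n_j<t\leq T$.

We run a random walk on $A^m$ for $T$ rounds, starting from a uniformly random
point. Round $t$ consists of $m$ moves. The $j$-th move replaces the
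coordinates numbered $j,j+1,j+2$ (modulo $m$) by a uniformly random triple in
$A^3$ with the same weighted sum, the weights being
$\alpha_{j,t},\alpha_{j+1,t},\alpha_{j+2,t}$. Each move preserves the uniform
distribution on $A^m$. Let $(w_{1,t},\dotsc,w_{m,t})$ be the position after
$t$ rounds. Then
\begin{equation*}
\sum_{j=1}^m\alpha_{j,t}(w_{j,t-1}-w_{j,t})=0\qquad\text{for }1\leq t\leq T.
\end{equation*}
Summing over $t$ shows that \eqref{telescoped} is solved by $x_{j,t}=w_{j,t}$
for $t<n_j$ and $x_{j,n_j}=w_{j,T}$.

We claim that $\Pr[w_{j,t}=w_{j',t'}]\leq\rho(A)$ whenever
$(j,t)\neq(j',t')$. If $t=t'$, the probability is $1/\abs{A}$. If $t<t'$,
consider the last move of round $t'$ that involves coordinate $j'$, and let
$\sigma$ be the weighted sum that it preserves. The history before this move
determines $w_{j,t}$ and $\sigma$. Given that history, the distribution of
$w_{j',t'}$ depends only on $\sigma$. So the conditional probability of a
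coincidence is at most $\max_a\Pr[w_{j',t'}=a\mid\sigma]$. Since the position
of the walk is uniformly distributed, the expectation of this maximum is at
most $\rho(A)$, as claimed.

Hence two of the $s$ variables coincide with probability at most
$\binom{s}{2}\rho(A)<1$.
\end{proof}

We finish with the dichotomy of \cite{bukh}: a set that is close to the
square-root bound and has large $\rho$ must have a large subset with small
sumsets.

\begin{proof}[Proof of theorem~\ref{thmdistinct}]
We first record two estimates, valid for any finite non-empty $A\subset\Z$.
Choose $\alpha,\beta,\gamma$ that attain $\rho(A)$, and let
$D=\abs{\alpha\cdot A+\beta\cdot A+\gamma\cdot A}$. For $a\in A$ let
$f(\sigma,a)$ count the pairs $(y,z)\in A^2$ with
$\alpha a+\beta y+\gamma z=\sigma$. Then
$\rho(A)\abs{A}^3=\sum_\sigma\max_a f(\sigma,a)$, and this sum has $D$
non-zero terms. Each of them is at most $\abs{A}$, so
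\begin{equation}\label{sumsetlarge}
\rho(A)\abs{A}^2\leq D.
\end{equation}
For fixed $a$ the sum $\sum_\sigma f(\sigma,a)^2$ counts the solutions to
$\beta(y-y')=\gamma(z'-z)$ in $A$. By Cauchy--Schwarz there are at most $E(A)$
of these. A second application of Cauchy--Schwarz gives
\begin{equation}\label{energylarge}
\rho(A)^2\abs{A}^6\leq D\sum_{\sigma,a}f(\sigma,a)^2\leq D\abs{A}E(A).
\end{equation}

Now let $A\subset[1,N]$ be a non-empty set with no solution in distinct
integers. By lemma~\ref{lemwalk} every non-empty $A'\subset A$ has
$\rho(A')\geq s^{-2}$. Put
\begin{equation*}
K=3s^4\norm{c}_1N/\abs{A}^2.
\end{equation*}
For the set $A$ we have $D\leq 3\norm{c}_1N$. So \eqref{sumsetlarge} gives
$K\geq s^2$, and \eqref{energylarge} gives $E(A)\geq\abs{A}^3/K$. Let $A'$ be
the subset provided by lemma~\ref{lembsg}. Applying \eqref{sumsetlarge} and
lemma~\ref{lemdilates} to $A'$, we get
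\begin{equation*}
s^{-2}\abs{A'}^2\leq K^{C_0C_1\log\norm{c}_1}\abs{A'}.
\end{equation*}
Hence $\abs{A}\leq K^{C_0}\abs{A'}\leq K^h$, where
$h=1+C_0+C_0C_1\log\norm{c}_1$. By the definition of $K$ this means that
$\abs{A}^{2+1/h}=O(N)$, that is,
$\abs{A}=O\bigl(N^{\frac12-\frac1{4h+2}}\bigr)$.
\end{proof}

\section*{Conclusion}
These results do not answer Ruzsa's question in general. In particular, they
give no new equation of genus one with $r(N)=N^{1-o(1)}$, and no equation with
$r(N)=O(N^{1/m-\varepsilon})$.

The proof of theorem~\ref{thmgenus} needs, at each step, a prime that leaves
only one pair of variables visible. For equation \eqref{symmetric} with $k=3$
and pairwise coprime coefficients there is no such prime. An example is
\begin{equation*}
x_1+2x_2+5x_3=y_1+2y_2+5y_3,
\end{equation*}
for which theorem~\ref{thmall} and \eqref{genusbound} place the exponent of
$r(N)$ between $1/4$ and $1/3$.

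\end{document}
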